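\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equivariant embedding dimensions of Riemann surfaces]{Equivariant embedding dimensions of Riemann surfaces: modular curves of every level and the optimal growth in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ of automorphisms of a closed Riemann surface $\Sigma_g$, let $d_g(G)$ be the least dimension of an orthogonal representation of $G$ in which $\Sigma_g$ embeds smoothly and equivariantly. C.~Wang and Z.~Wang computed this number for the modular curves of prime level, and proved that $d_g(G)\leq 12(g-1)$ for $g\geq 2$. We determine it for the modular curve $X(N)$ of every level $N\geq 7$. For $N=p^k$ it equals $p^k+p^{k-1}$, except that it equals $6$ for $N=8$. For general $N$ it is the solution of an explicit finite minimization problem.

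We also replace the linear bound by $d_g(G)\leq 154\sqrt{g-1}$, and show that this order of growth is attained in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Mostow \cite{Mos} and Palais \cite{Pa}, a compact smooth manifold with an action of a finite group $G$ embeds equivariantly into some orthogonal representation of $G$. These theorems do not say how large the representation must be. We study this question for the closed connected orientable surface $\Sigma_g$ of genus $g$. All actions on $\Sigma_g$ are assumed to be smooth, faithful and orientation-preserving.

\begin{definition}
The \emph{minimal embedding dimension} $d_g(G)$ of a pair $(\Sigma_g,G)$ is the least dimension of a real orthogonal representation $V$ of $G$ admitting a smooth $G$-equivariant embedding $\Sigma_g\to V$.
\end{definition}

C.~Wang and Z.~Wang \cite{WW} asked for the value of $d_g(G)$. They proved that $d_g(G)\leq |G|$ for $|G|\geq 5$ and that $d_g(G)\leq 12(g-1)$ for $g\geq 2$. They expected that the second bound could be improved through a better understanding of Hurwitz groups. Our first result gives the true order of growth, and its proof uses nothing about the structure of $G$.

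\begin{theorem}\label{thm:sqrt}
Suppose that $\Sigma_g\to\Sigma_g/G$ has $l$ branch points, and let $l^*=\max\{l,1\}$. Then
\[d_g(G)\leq 8\sqrt{l^*|G|}+4\log_2|G|+1.\]
For every $g\geq 2$, the maximum $D(g)$ of $d_g(G)$ over all actions on $\Sigma_g$ satisfies
\[\sqrt{g/3}\leq D(g)\leq 154\sqrt{g-1}.\]
\end{theorem}

The key step is that any $l$ subgroups of $G$ are stabilizers of vectors in a single representation of dimension $O(\sqrt{l|G|})$. For the trivial subgroup this says that $G$ has a faithful representation of dimension $O(\sqrt{|G|})$, which is a theorem of Moret\'o \cite{Mor}; see \cite{CKR} for $p$-groups. The lower bound for $D(g)$ uses cyclic actions of the kind constructed in \cite[Proposition 1.3]{WW}.

Now let $X(N)$ be the compact modular curve of the principal congruence subgroup of level $N$, with its action of $\SL(2,\Z/N)/\{\pm1\}$. It has genus at least $2$ exactly when $N\geq 7$. Write $d(N)$ for its minimal embedding dimension. The main theorem of \cite{WW} states that $d(p)=p+1$ for primes $p\geq 7$. In particular $d(7)=8$ for the Klein quartic, for which Ros \cite{Ros} has since constructed an equivariant minimal immersion into $S^7\subset\R^8$.

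Our main result covers every level. Let $\psi(N)=N\prod_{p\mid N}(1+1/p)$, and let $\omega(N)$ be the number of primes dividing $N$. The admissible families in the statement are purely combinatorial objects, built from the integers and signs in Table~\ref{tab}; see Definition~\ref{def:adm}.

\begin{theorem}\label{thm:main}
For every $N\geq 7$, the number $d(N)$ is the least total weight of an admissible family of words of level $N$. In particular:
\begin{enumerate}
\item If $N$ is a prime power, then $d(N)=\psi(N)$, except that $d(8)=6$.
\item If $p\geq 7$ is prime, then $d(2p)=2p+2$. If $5\leq p<p'$ are primes, then
\[d(pp')=\begin{cases}\frac12(p+1)(p'+1)+p+p'+2 & \text{if } p\equiv p'\equiv 3 \pmod 4,\\ (p+1)(p'+1)&\text{otherwise.}\end{cases}\]
\item For all $N\geq 7$, with absolute implied constants,
\[d(N)\asymp 2^{-\omega(N)}N\prod_{p\mid N,\ p^2\nmid N}(1-1/p).\]
\end{enumerate}
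\end{theorem}

So the natural guess $d(N)=\psi(N)$ is wrong in general, by an unbounded factor. The tangent plane at a cusp requires one irreducible summand of full level, but the stabilizer of the cusp can be cut out by several much smaller summands. The theorem finds the best balance between these requirements. We do not have a single closed expression for this minimum, and we do not claim that the constants in Theorem~\ref{thm:sqrt} are best possible.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:cond} recalls the conditions on representations from \cite{WW} and slightly extends the existence theorem proved there. Theorem~\ref{thm:sqrt} is proved in Section~\ref{sec:sqrt} and Theorem~\ref{thm:main} in Section~\ref{sec:mod}; these two sections are independent of each other. Appendix~\ref{app} derives Table~\ref{tab} from the classification of Nobs and Wolfart \cite{NW}.

\section{Conditions for the existence of embeddings}\label{sec:cond}

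We state two necessary conditions in Section~\ref{ss:local}, and show in Section~\ref{ss:exist} that they are nearly sufficient.

\subsection{Isotropy condition and tangent condition}\label{ss:local}

Let $V$ be a representation of $G$. For a subgroup $C$, let $V^C$ be its fixed subspace, and let $\Cl_V(C)$ be the group of all elements fixing $V^C$ pointwise. A vector space is not a finite union of proper subspaces, so $C$ is the stabilizer of a vector if and only if $\Cl_V(C)=C$.

Let $G_x$ be the stabilizer of $x\in\Sigma_g$. If $e:\Sigma_g\to V$ is a smooth equivariant embedding, then by looking at $e(x)$ and $de_x$ we obtain:
\begin{itemize}
\item[(I)] $\Cl_V(G_x)=G_x$ for every $x$, and $V^G\neq0$ if $G$ fixes at least two points;
\item[(T)] $T_x\Sigma_g$ is isomorphic to a $G_x$-subrepresentation of $V$ for every $x$.
\end{itemize}
These are the dimension inequality and the eigenvalue condition of \cite[Lemma 2.3]{WW}. At a point with trivial stabilizer, (I) says that $V$ is faithful.

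\subsection{Existence theorem}\label{ss:exist}

Call $h\neq1$ \emph{exceptional} in $V$ if $\codim V^h\leq2$. When there are no exceptional elements, the next result is \cite[Theorem 2.6]{WW}, and one can take $F=0$. The general case is needed only for $X(8)$.

\begin{proposition}\label{pro:exist}
Let $V$ satisfy {\rm(I)} and {\rm(T)}, with $\dim V\geq5$. Suppose that there is a smooth equivariant map $F:\Sigma_g\to V$ such that, for every exceptional $h$, the map $F$ is transverse to $V^h$ and $F^{-1}(V^h)$ is the fixed point set of $h$. Then $\Sigma_g$ embeds smoothly and equivariantly in $V$.
\end{proposition}

\begin{proof}
The hypothesis on $F$ survives $C^1$-small equivariant perturbations. Indeed, transversality keeps the number of points of $F^{-1}(V^h)$ constant, and this set always contains the fixed points of $h$.

Choose one point $x$ in each singular orbit. In a linearizing chart at $x$, add to $F$ a map $y\mapsto\beta(|y|)(v+\Lambda y)$, and extend equivariantly. Here $\beta$ is a cutoff function, and $v\in V^{G_x}$ and $\Lambda\in\mathrm{Hom}_{G_x}(T_x\Sigma_g,V)$ are small and generic. By (I) and (T), the vector $F(x)$ now has stabilizer $G_x$, these vectors have distinct norms, and $dF_x$ is injective. So $F$ embeds a closed invariant neighborhood of the singular set.

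Away from the singular set the action is free, and equivariant maps are sections of a vector bundle with fiber $V$ over the quotient. Perturb this section generically outside a smaller neighborhood. Since $\dim V\geq5$, the transversality theorem makes $F$ an immersion which separates points in different orbits. It also makes the free orbits miss every $V^h$ of codimension at least $3$. Thus for every $h$ we have $F(y)\in V^h$ only if $hy=y$. This means that $F$ is also injective on each orbit.
\end{proof}

\begin{lemma}\label{lem:fix}
If $V_0$ satisfies {\rm(I)}, and satisfies {\rm(T)} at the points with $|G_x|\geq3$, then $d_g(G)\leq\max\{5,\dim V_0+4\log_2|G|\}$.
\end{lemma}

\begin{proof}
Let $V_1$ be the sum of the spaces $(V_0^h)^\perp$ over the exceptional elements $h$ of $V_0$. It is $G$-invariant. Choose exceptional elements $h_1,h_2,\ldots$ so that each one enlarges the partial sum, until $V_1$ is reached. The groups $\langle h_1,\ldots,h_j\rangle$ increase strictly, so $\dim V_1\leq2\log_2|G|$. Every exceptional element acts nontrivially on $V_1$. Hence $V_0\oplus V_1\oplus V_1$ has no exceptional elements, and in particular satisfies (T) when $|G_x|=2$. Add trivial summands if necessary and apply Proposition~\ref{pro:exist}.
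\end{proof}

\section{Stabilizers of vectors and the square root bound}\label{sec:sqrt}

In Section~\ref{ss:stab} we realize prescribed subgroups as stabilizers in a small representation. Theorem~\ref{thm:sqrt} is deduced in Section~\ref{ss:sqrt}.

\subsection{Representations with prescribed stabilizers}\label{ss:stab}

Let $\mathcal R$ be the set of irreducible real representations of $G$. The real dimension of each is at most twice that of a complex constituent, so
\[\sum_{W\in\mathcal R}(\dim W)^2\leq4|G|.\]
We identify a subset $\mathcal S\subset\mathcal R$ with the direct sum of its members.

\begin{proposition}\label{pro:stab}
Let $C_1,\ldots,C_l$ be subgroups of a finite group $G$, and let $t>0$. There is a set $\mathcal S\subset\mathcal R$, containing every $W$ with $\dim W\geq t$, such that $\Cl_{\mathcal S}(C_i)=C_i$ for all $i$ and
\[\dim\mathcal S\leq 4|G|/t+3lt.\]
\end{proposition}

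\begin{proof}
Form a random set $\mathcal S_0$ by including each $W$ independently with probability $\rho_W=\min\{1,(\dim W)/t\}$. Then $\E\dim\mathcal S_0\leq4|G|/t$. It suffices to show that, for a given subgroup $C$, we can achieve $\Cl(C)=C$ by adding representations of expected total dimension at most $3t$.

Let $\mu(W)$ be the dimension of the $W$-isotypic part of $\R[G/C]$, divided by $[G:C]$. This is a probability measure on $\mathcal R$. Let $\mathcal S\subset\mathcal R$ and $H=\Cl_{\mathcal S}(C)$. For $W\in\mathcal S$ we have $W^H=W^C$. By Frobenius reciprocity, the $W$-isotypic parts of $\R[G/H]$ and $\R[G/C]$ then have the same dimension. Therefore
\begin{equation}\label{eq:index}
\mu(\mathcal S)\leq 1/[\Cl_{\mathcal S}(C):C].
\end{equation}

Let $\theta$ be the least integer such that the $W$ with $\dim W\leq\theta$ have measure greater than $1/2$, and put $s=\min\{\theta,t\}$. The $W$ with $\dim W\geq\theta$ have measure at least $1/2$. So $Y=\mu(\mathcal S_0)$ satisfies $\E Y\geq s/(2t)$.

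Let $W^*$ have the largest measure $a$ among the $W$ with $\dim W<t$. If there are no such $W$, put $a=0$ and omit $W^*$. We claim that
\begin{equation}\label{eq:inv}
\E\,\frac1{a+Y}\leq\frac1{\E Y}.
\end{equation}
Let $\xi_W$ be the indicator of the event $W\in\mathcal S_0$, and let $Y_W=Y-\xi_W\mu(W)$. Suppose $\mu(W)>0$. Either $\rho_W=1$ or $\mu(W)\leq a$, and in both cases $a+Y\geq\mu(W)+Y_W$. By independence,
\[\rho_W\mu(W)\,\E\,\frac1{a+Y}\leq\rho_W\,\E\,\frac{\mu(W)}{\mu(W)+Y_W}=\E\,\frac{\xi_W\mu(W)}{Y},\]
where $0/0=0$. Summing over $W$ proves \eqref{eq:inv}.

Add $W^*$ to $\mathcal S_0$, at a cost in dimension less than $t$. The new set has measure at least $(a+Y)/2$. If $H$ is the corresponding group $\Cl(C)$, then \eqref{eq:index} and \eqref{eq:inv} give $\E[H:C]\leq4t/s$.

By \eqref{eq:index}, the set of all $W$ with $\dim W\leq\theta$ has $\Cl(C)=C$. So as long as $H\neq C$, one of these $W$ has $W^H\neq W^C$. It has not been chosen yet, so $\dim W\leq s$. Adding it at least halves $[H:C]$. By Jensen's inequality, the expected cost of repeating this step until $H=C$ is at most $s\log_2(4t/s)$. This is increasing in $s$ on $(0,t]$, so it is at most $2t$.
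\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqrt}}\label{ss:sqrt}

Choose one point stabilizer $C_i$ over each branch point; if $l=0$, take $C_1=1$. Apply Proposition~\ref{pro:stab} with $t=\sqrt{|G|/l^*}$. For each $i$, the generator of $C_i$ which rotates by $2\pi/|C_i|$ has the eigenvalue $e^{2\pi\mathrm i/|C_i|}$ in some $W\in\mathcal R$. If this $W$ is not yet present, add it, at a cost less than $t$. The result is faithful, since its kernel lies in $C_1$ and $C_1$ acts faithfully. After adding a trivial summand we obtain a representation $V_0$ as in Lemma~\ref{lem:fix}, with
\[\dim V_0\leq4|G|/t+4l^*t+1=8\sqrt{l^*|G|}+1.\]
This proves the first inequality.

Let $g\geq2$ and $\kappa=(2g-2)/|G|$. The Riemann--Hurwitz formula gives $\kappa\geq1/42$ always, $\kappa\geq1/6$ if $l=4$, and $\kappa\geq l/2-2\geq l/10$ if $l\geq5$. Hence $|G|\leq84(g-1)$ and $l^*|G|\leq252(g-1)$. Since $8\sqrt{252}<127$ and $4\log_2(84x)+1\leq27\sqrt x$ for $x\geq1$, we get $D(g)\leq154\sqrt{g-1}$.

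For the lower bound we may assume $g\geq27$, because $D(g)\geq3$. By Bertrand's postulate there is a prime $p=2r+1$ with $\sqrt{g/3}\leq p\leq2\sqrt{g/3}$. Then $g>3r^2$. Choose $\bar g\equiv g\pmod r$ with $0\leq\bar g<r$. Then $g=p\bar g+r(l-2)$ for an integer $l\geq r+2$. Choose $l$ nonzero elements of $\Z/p$ with sum zero, among which are $1,\ldots,r$. They are the local monodromies of a $\Z/p$-cover of $\Sigma_{\bar g}$ with $l$ branch points, and this cover has genus $g$. In any representation containing it, a generator has all nontrivial $p$-th roots of unity as eigenvalues by (T), and has the eigenvalue $1$ by (I). So $D(g)\geq p$. \qed

\section{The modular curves of arbitrary level}\label{sec:mod}

We define admissible families in Section~\ref{ss:words} and prove the lower bound in Section~\ref{ss:lower}. Sections~\ref{ss:iso} and~\ref{ss:codim} show that the bound is attained, and Section~\ref{ss:values} computes the values listed in Theorem~\ref{thm:main}.

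\subsection{Words and admissible families}\label{ss:words}

Fix $N\geq7$. A \emph{factor} of $N$ is a prime power $q>1$ with $q\mid N$ and $\gcd(q,N/q)=1$; we write $p$ for the prime dividing $q$. Let $\Gamma_q=\SL(2,\Z/q)$, so that $\Gamma=\SL(2,\Z/N)=\prod_q\Gamma_q$ and $G=\Gamma/\{\pm1\}$. We write $h_q$ for the components of $h\in\Gamma$. Let $Z=\prod_qZ_q$ be the group of scalar matrices in $\Gamma$, identified with the residues of square $1$. Put
\[A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad B=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\quad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\]
and $U=\langle T\rangle$. Note that $U$ is the product of its components in the $\Gamma_q$. The nontrivial point stabilizers of $X(N)$ are the conjugates of the images of $\langle A\rangle$, $\langle B\rangle$ and $U$. The element $T$ rotates by $2\pi/N$ about the cusp $\infty$.

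Let $P_q\subset\Gamma_q$ be the upper triangular subgroup. A character $\chi$ modulo $q$, applied to the upper left entry, is a character of $P_q$. The induced representation $I_q(\chi)$ is a sum of $\psi(q)$ lines indexed by $\PP^1(\Z/q)$.

Let $\sigma$ be an irreducible complex representation of $\Gamma_q$. Its \emph{level} is the least divisor $q'$ of $q$ such that $\sigma$ factors through $\Gamma_{q'}$. Its \emph{sign} is the scalar by which $-1$ acts, and $\sigma$ is called even or odd accordingly. It is \emph{spherical} if $\sigma^U\neq0$, or equivalently if it occurs in some $I_q(\chi)$. A representation of level $q\geq3$ is \emph{principal} if it occurs in $I_q(\chi)$ with $\chi$ primitive, where for a prime $q\geq7$ we also require $\chi^2\neq1$. In level $2$ we call the two-dimensional representation principal.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[\begin{array}{l|c|c|c}
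\text{level }q&\text{not spherical}&\text{spherical, not principal}&\text{principal}\\ \hline
1&&1_+&\\
2&1_+&&2_+\\
3&1_+^*,\ 2_-&3_+&2_-^*\\
4&1_-^*&3_+&3_-^*\\
5&2_-&&3_+,\ 6_-\\
8&2_+^*,\ 2_-&6_+,\ 3_-^*&6_+,\ 6_-^*\\
16&3_\pm^*&6_+,\ 6_-^*&24_\pm\\
2^j\geq32&&(3q/16)_\pm^*&(3q/2)_\pm\\
p>5,\ p\equiv1&(\frac{p-1}2)_-&(\frac{p+1}2)_+&(p+1)_\pm\\
p>3,\ p\equiv3&(\frac{p-1}2)_+^*,\ (p-1)_-&p_+,\ (\frac{p+1}2)_-^*&(p+1)_\pm\\
p^j,\ j\geq2,\ p\equiv1&&(n_q)_\pm&\psi(q)_\pm\\
p^j,\ j\geq2,\ p\equiv3&\varphi(q)_\pm&(n_q)_\pm^*&\psi(q)_\pm
\end{array}\]
\caption{Each entry shows a dimension, a sign, and possibly the mark $*$. The subscript $\pm$ stands for two entries. Congruences are modulo $4$, $\varphi$ is Euler's function, and $n_q=\frac12q(1-p^{-2})$.}\label{tab}
\end{table}

The following proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{pro:table}
{\rm(a)} Each entry of Table~\ref{tab} is realized by an irreducible representation with the indicated level, dimension, sign and column. In level $q$, it can be chosen so that $T$ has any prescribed primitive $q$-th root of unity as an eigenvalue. Unmarked entries are self-dual, with Frobenius--Schur indicator equal to their sign. A principal entry of level $q$ occurs in an $I_q(\chi)$ with $\ker\chi\subset Z_q$, and with $\chi$ primitive if $q\geq3$.

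{\rm(b)} Every irreducible $\sigma$ of level $q$ is \emph{dominated} by an entry $\sigma'$ of level $q$, in the following sense. They have the same sign. If $\sigma$ is spherical, then so is $\sigma'$, and $Z_q$ acts on both by the same character. If $\sigma$ is principal, then so is $\sigma'$. Finally $\dim\sigma'\leq\dim\sigma$, and $2\dim\sigma'\leq\dim\sigma$ in case $\sigma$ is self-dual and $\sigma'$ is marked.
\end{proposition}

The character of $Z_q$ on a spherical entry of level dividing $q$ can be read from the table. It sends $-1$ to the sign. When $8\mid q$, it sends the remaining generator $1+q/2$ to $-1$ exactly when the entry is principal of level $q$.

\begin{definition}\label{def:adm}
A \emph{word} of level $N$ assigns to each factor $q$ an entry of level dividing $q$, in such a way that the product of the signs is $+$. Its \emph{weight} is the product of the dimensions, doubled if at least one entry is marked. A word is \emph{spherical} if all its entries are, and then it defines a character of $Z$. A finite family of words is \emph{admissible} if:
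\begin{itemize}
\item[(A1)] some word has an entry of level $q$ at every factor $q$;
\item[(A2)] for each factor $q$, some spherical word has a principal entry of level $q$;
\item[(A3)] each $z\in Z\setminus\{\pm1\}$ is sent to $-1$ by some spherical word;
\item[(A4)] if $2$ is a factor, then some word has the entry $2_+$ at $2$ and an entry of level greater than $1$ at another factor.
\end{itemize}
\end{definition}

A minimal admissible family has at most $2\omega(N)+2$ words.

\subsection{The lower bound}\label{ss:lower}

\begin{proposition}\label{pro:lower}
If $V$ satisfies {\rm(I)} and {\rm(T)} for $X(N)$, then there is an admissible family of total weight at most $\dim V$.
\end{proposition}

\begin{proof}
For each irreducible real summand $W$ of $V$, choose a complex constituent $\pi=\bigotimes_q\sigma_q$, and replace every $\sigma_q$ by an entry dominating it. This gives a word. We have $\dim W\geq\dim\pi$, and $\dim W=2\dim\pi$ if some $\sigma_q$ is not self-dual. So the weight of the word is at most $\dim W$.

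By (T), the element $T$ has an eigenvalue of order $N$ in some $\pi$, which gives (A1). By (I), an element $h\notin\pm U$ fails to fix $\pi^U=\bigotimes_q\sigma_q^U$ pointwise for some $\pi$, and this $\pi$ has spherical components. Taking $h\in Z$ gives (A3).

For (A2) at a factor $q\geq3$, let $h$ be $\mathrm{diag}(a,a^{-1})$ at $q$ and $1$ elsewhere. Here $a=1+q/p$ if $q$ is not prime, $a$ is a primitive root if $q=3,5$, and $a$ is the square of a primitive root if $q\geq7$ is prime. Since $N\geq7$, we have $h\notin\pm U$. So for some $\pi$ with spherical components, $\sigma_q^U$ contains a character $\chi$ of $P_q$ with $\chi(a)\neq1$. Then $\sigma_q$ is principal of level $q$.

Finally suppose that $2$ is a factor, and let $h$ be $B$ at $2$ and $1$ elsewhere. Since $h\notin\pm U$, we get (A2) at $2$. Since $h\notin\pm\langle B\rangle$, it acts nontrivially on $\pi^B$ for some $\pi$. Then $\dim\sigma_2=2$. As $B$ fixes no nonzero vector of $\sigma_2$, another $\sigma_q$ is nontrivial. This gives (A4).
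\end{proof}

\subsection{The isotropy condition}\label{ss:iso}

Fix an admissible family. We identify each word with the tensor product of its entries, which is an irreducible representation of $G$. We choose the entries of the word in (A1) so that $T$ has the eigenvalue $e^{2\pi\mathrm i/N}$. A word without marks has indicator $+1$, and we take its real form. For any other word we take the underlying real representation. Let $V$ be the sum of these real representations. Then $\dim V$ is the total weight, and (T) holds at the cusps.

We regard $\Cl_V$ as a subgroup of $\Gamma$. An element lies in $\Cl_V(C)$ if and only if it fixes $\pi^C$ pointwise for every word $\pi$. When a factor $q$ is under discussion, we write $\pi=\sigma\otimes\tau$, with $\sigma$ the entry at $q$.

\begin{lemma}\label{lem:line}
Let $\sigma\subset I_q(\chi)$ be a principal entry of level $q$, and let $\ell\subset\sigma$ be a line on which $P_q$ acts by $\chi$. The stabilizer of $\ell$ is $P_q$. Only the elements of $Z_q$ act on $\sigma$ by scalars.
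\end{lemma}

\begin{proof}
The stabilizer contains no matrix whose lower left entry is a unit, for it would then be $\Gamma_q$, while $\dim\sigma>1$. So if it is larger than $P_q$, then $q>p$ and it contains $L^{q/p}$. The commutator of $T$ and $L^{q/p}$ acts trivially on $\ell$, and it is upper triangular with upper left entry $1+q/p$. This contradicts the primitivity of $\chi$. The elements acting by scalars thus form a normal subgroup of $\Gamma_q$ contained in $P_q$. Such a subgroup acts trivially on $\PP^1(\Z/q)$.
\end{proof}

\begin{proposition}\label{pro:cusp}
$\Cl_V(U)=\pm U$.
\end{proposition}

\begin{proof}
Let $h\in\Cl_V(U)$. For any spherical word $\sigma\otimes\tau$, the element $h_q$ acts on $\sigma^U$ by a scalar. By (A2) and Lemma~\ref{lem:line}, $h$ is upper triangular, so we may assume that $h=\mathrm{diag}(a,a^{-1})$. If $N$ has only one factor $q\geq3$, then the character $\chi$ of the entry in (A2) at $q$ is even and $\chi(a_q)=1$. Its kernel is $\{\pm1\}$, and we are done.

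Otherwise, by (A3), each factor $q\geq3$ carries an odd entry in some spherical word. We show that $a_q^2=1$. This is automatic for $q\in\{2,3,4,8\}$. For the other $q$, observe that if $\sigma$ is self-dual then so is the $P_q$-module $\sigma^U$, and hence $h_q^2$ acts trivially on it. Applying this to the entry in (A2) gives $a_q^2\in\ker\chi\subset Z_q$. If $p=2$, the only square in $\ker\chi$ is $1$. If $p$ is odd and $a_q^2=-1$, then $p\equiv1\pmod4$. In that case all entries at $q$ are self-dual, and an odd spherical entry gives a contradiction. So $h\in Z$, and $h=\pm1$ by (A3).
\end{proof}

For the elliptic points we need two more lemmas. Let $c$ be $A$ or $B$, and let $m=2$ or $3$ be its order in $G$.

\begin{lemma}\label{lem:rich}
In an irreducible representation $\tau$ of a finite quotient of $\SL(2,\Z)$, the element $c$ has exactly $\min\{\dim\tau,m\}$ distinct eigenvalues.
\end{lemma}

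\begin{proof}
The elements $A$ and $B$ generate, and $A^2$ and $B^3$ act by scalars. If $A$ or $B$ acts by a scalar, then $\dim\tau=1$. If $B$ has exactly two eigenvalues, then $\mathrm{End}(\tau)$ is generated by two involutions. An irreducible representation of the infinite dihedral group has dimension at most $2$.
\end{proof}

\begin{lemma}\label{lem:eight}
Let $\sigma$ be a principal entry of level $8$, and let $K=\ker(\Gamma_8\to\Gamma_4)$. Then $\sigma$ is a sum of three planes, which $\Gamma_8$ permutes through $\Gamma_2\cong S_3$. The group $K$ acts on each plane by a sign, and the elements of $K$ acting by $-1$ on exactly one plane are the three conjugates of $T^4$. Any element which acts on one of the planes by a scalar lies in $\pm K$.
\end{lemma}

\begin{proof}
Write the elements of $K\cong(\Z/2)^3$ as $1+4\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\alpha\end{smallmatrix}\right)$. On the line $\ell$, the subgroup $\{\gamma=0\}$ acts by $(-1)^\alpha$. So $\sigma$ contains one of the characters $(-1)^\alpha$, $(-1)^{\alpha+\gamma}$ of $K$. Together with $(-1)^{\alpha+\beta}$, these form one orbit and a basis of the dual of $K$. This proves all but the last assertion.

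Let $K'=\ker(\Gamma_8\to\Gamma_2)$. It centralizes $K$, and $K'/{\pm K}$ is a Klein four-group generated by $T^2$ and $L^2$. The commutator of $T^2$ and $L^2$ is the scalar $5$, which acts by $-1$. Hence no element of $K'\setminus\pm K$ is scalar on any plane. An element outside $K'$ acts nontrivially on $K'/{\pm K}$, so its commutator with some element of $K'$ lies in $K'\setminus\pm K$. So it is not scalar on any plane either.
\end{proof}

\begin{proposition}\label{pro:ell}
$\Cl_V(\langle c\rangle)=\pm\langle c\rangle$.
\end{proposition}

\begin{proof}
Let $h\in\Cl_V(\langle c\rangle)$. We are free to multiply $h$ by powers of $c$. We first show that $h_q\in Z_q\langle c\rangle$ for each factor $q$.

\emph{Case 1: $q\notin\{2,3,4,5,8\}$.} The word in (A2) is $\pi=I_q(\chi)\otimes\tau=\bigoplus_x\pi_x$, where $x\in\PP^1(\Z/q)$. If the $c$-orbit of $x$ has length $m$ and $v\in\pi_x$, then $h$ fixes $v+\cdots+c^{m-1}v$. So $h_q$ preserves every orbit of length $m$. For $c=A$ these include $\{\infty,0\}$ and $\{1,-1\}$, and for $c=B$ they include $\{\infty,0,1\}$. We may therefore assume that $h_q$ fixes $\infty$. If $h_q\notin Z_q$, then it is $x\mapsto-x$ when $c=A$ and $x\mapsto1-x$ when $c=B$. Its diagonal entries then have square $-1$, so $p\equiv1\pmod4$ and $q\geq13$.

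But $x\mapsto-x$ does not preserve the $A$-orbit $\{2,-1/2\}$. The involution $x\mapsto1-x$ has two fixed points, so it preserves at most two orbits of length $3$. Since $B$ has at most two fixed points, this would give $\psi(q)\leq8$, which is false.

\emph{Case 2: $q=8$.} By Lemma~\ref{lem:eight}, the word in (A2) splits as $\pi=\pi_1\oplus\pi_2\oplus\pi_3$, with $\pi_i=\sigma_i\otimes\tau$ for the three planes $\sigma_i$. The element $c$ has an orbit of length $m$ on these summands. As in Case~1, we may assume that $h$ preserves a summand in this orbit, and then $h$ acts trivially on that summand. So $h$ is scalar on $\tau$, and $h_8\in\pm K$. Hence $h$ is scalar on each $\pi_i$. Now $\pi^c$ projects nontrivially to each $\pi_i$; for the summand preserved by $A$, this holds because $A$ is not scalar on the corresponding plane. So $h$ acts trivially on $\pi$, and $h_8\in Z_8$ by Lemma~\ref{lem:line}.

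\emph{Case 3: $q\in\{2,3,4,5\}$.} We choose a word $\sigma\otimes\tau$ as follows.
\begin{itemize}
\item For $q=2$, take the word in (A4). Here $\tau$ is nontrivial of odd level, so $B$ acts nontrivially on it.
\item For $q=3,4$, take the word in (A2). Then $\sigma$ is $2_-^*$ or $3_-^*$.
\item For $q=5$ and $N\neq10$, use (A3) to take a spherical word with $\sigma=6_-$.
\item For $q=5$ and $N=10$, take the word in (A4), so $\sigma=3_+$ and $\tau=2_+$.
\end{itemize}
The only odd spherical entry of dimension less than $3$ is $2_-^*$, of level $3$. So $\dim\tau\geq3$ for $q=3$, and $\dim\tau\geq2$ for $q=4,5$.

If $\lambda^{-1}$ is an eigenvalue of $c$ in $\tau$, then $h_q$ acts by a scalar on the $\lambda$-eigenspace of $c$ in $\sigma$. By Lemma~\ref{lem:rich}, this applies to all but at most one of the eigenspaces in $\sigma$, and to both if $c=A$ and $q\neq2$. By unitarity, $\sigma(h_q)$ preserves all of them, so it commutes with $\sigma(c)$.

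If $\dim\sigma\neq3$, then $\sigma$ is faithful, and the centralizer of $c$ in $\Gamma_q$ is $\pm\langle c\rangle$. If $\dim\sigma=3$, then up to a twist by a character, $\sigma$ is the rotation representation of $\Gamma_q/\{\pm1\}\cong S_4$ or $A_5$. The above shows that $h_q$ is a rotation about the axis of $c$. This axis has order exactly $m$, since in $S_4$ the element $A$ is a transposition. So again $h_q\in\pm\langle c\rangle$.

We can now write $h_q=z_qc^{j_q}$, with $z\in Z$. We compare the exponents modulo $m$. Suppose that a word has an entry of dimension at least $3$ at $q$, and one of dimension at least $2$ at $q'\neq q$. By Lemma~\ref{lem:rich}, any choice of $c$-eigenvectors in the entries other than that at $q$ extends to a $c$-fixed pure tensor. Changing the eigenvalue at $q'$ by a nontrivial $m$-th root of unity $\lambda$ multiplies the eigenvalue of $h$ by $\lambda^{j_{q'}-j_q}$. Hence $j_q\equiv j_{q'}$.

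Split the factors $q\geq3$ into two nonempty sets, and apply (A3) to the scalar which is $-1$ on the first set and $1$ on the second. This gives a spherical word with an odd entry in each set. Both entries have dimension at least $2$, and one has dimension at least $3$. It follows that all $j_q$ with $q\geq3$ are congruent, and we may assume that they are zero.

A spherical word with a nontrivial character of $Z$ has an entry of dimension at least $3$, and so has nonzero $c$-fixed vectors. If $2$ is a factor, then either the entry of this word at $2$ is trivial, or $j_2\equiv0$ by the comparison above. In all cases $h$ acts on this word as $z$ does. So $z=\pm1$ by (A3).

It remains to show that $j_2\equiv0$ when $2$ is a factor. For $c=B$, the word in (A4) has a nonzero $c$-fixed vector on which the component of $B$ at $2$ acts by a primitive cube root of unity. For $c=A$, write the word in (A1) as $\sigma\otimes\tau$ with $\sigma$ of level $2$. Then $\dim\tau\geq2$, since $N/2\geq5$. So $A$ has the eigenvalue $-1$ in both $\sigma$ and $\tau$, which gives a nonzero $c$-fixed vector on which the component of $A$ at $2$ acts by $-1$. In both cases $j_2\equiv0$.
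\end{proof}

\subsection{Exceptional elements}\label{ss:codim}

The words used in the three cases above show that $\dim V\geq6$.

\begin{proposition}\label{pro:codim}
If $N\neq8$, then $\codim V^h\geq3$ for every $h\in\Gamma\setminus\{\pm1\}$.
\end{proposition}

\begin{proof}
If $h\in Z$, then by (A3) it acts by $-1$ on a word of dimension at least $3$. So suppose that $h_q\notin Z_q$ for some $q$, and let $\sigma\otimes\tau$ be the word used for $q$ in the proof of Proposition~\ref{pro:ell}. Let $e$ be the least codimension of an eigenspace of $\sigma(h_q)$. Then $e\geq1$ by Lemma~\ref{lem:line}. The word contributes at least $e\dim\tau$ to $\codim V^h$, and twice as much if it has a mark. This settles $q=3$ and $q=4$.

Suppose that $\sigma=I_q(\chi)$. Write $h_q=a+p^iY$, with $a$ scalar, $p^i<q$ and $Y$ nonscalar modulo $p$. The fixed points of $h_q$ in $\PP^1(\Z/q)$ reduce to eigenlines of $Y$ modulo $p$. So $h_q$ moves at least $\varphi(q)$ points, and $e\geq\varphi(q)/2$. This settles $q\notin\{2,3,4,5,8\}$, and also $q=5$ when $N\neq10$.

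For $q=2$, either $\dim\tau\geq3$, or $\tau$ is the entry $1_+^*$ of level $3$. In the latter case the word contributes at least $2$. It is not spherical, so the word in (A2) is another summand, which contributes at least $1$. For $N=10$ it remains to treat $h_2=1$. Then $h_5$ is a nontrivial rotation of $3_+$, and the word contributes $4$.

Finally let $q=8$, and assume that all other components of $h$ are scalar. By Lemma~\ref{lem:eight}, $e\geq2$, and $e\geq3$ unless $h_8\in\pm K$. So we are done unless $\tau$ is trivial, $\sigma=6_+$, and $h=zt$. Here $t\in\Gamma_8$ is conjugate to $T^4$, and $z\in Z$ has $z_8=\pm1$. In this case $\sigma$ contributes $2$, and we need another word on which $h$ acts nontrivially. If $z=\pm1$, take the word in (A1), which differs from $\sigma$ because $N\neq8$. Otherwise take a spherical word on which $z$ acts by $-1$. It differs from $\sigma$, and $t$ has a nonzero fixed vector in it.
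\end{proof}

\begin{proposition}\label{pro:eight}
The curve $X(8)$ embeds smoothly and equivariantly in the real form $V$ of the principal entry $6_+$ of level $8$.
\end{proposition}

\begin{proof}
This entry alone is an admissible family, so Section~\ref{ss:iso} applies. By Lemma~\ref{lem:eight}, $V$ is a faithful representation of $G$ and a sum of three real planes, and the exceptional elements are the three conjugates of $T^4$. So (I) and (T) hold. We construct the map $F$ of Proposition~\ref{pro:exist}.

Let $V_1$ be the plane on which $T^4$ acts by $-1$. Its stabilizer $G_1$ is the image of the matrices with even lower left entry. So $X(8)/G_1=X_0(2)$ is a sphere with three branch points: two cusps and an elliptic point of order $2$. The element $T$ rotates $V_1$ by $\pm\pi/4$. The elliptic generator is a nonscalar involution of $V_1$ by Lemma~\ref{lem:eight}, hence a reflection. The three local monodromies have product $1$, so the third is also a reflection. Therefore $G_1$ acts on $V_1$ through a dihedral group $\Delta$ of order $16$.

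The quotient of $X(8)$ by $\ker(G_1\to\Delta)$ is a regular $\Delta$-cover of $X_0(2)$ with branching orders $8,2,2$. So it is a sphere on which $\Delta$ acts by rotations, with $T$ rotating by $\pi/4$ about the poles. The equatorial plane is isomorphic to $V_1$ as a representation. Projecting to it gives a smooth $G_1$-equivariant map $f:X(8)\to V_1$.

The zeros of $f$ are the preimages of the poles, which form the $G_1$-orbit of the cusp $\infty$. They are nondegenerate, because the map to the sphere is unbranched there. They are fixed by $T^4$, which is central in $G_1$. Conversely, $f$ vanishes at each fixed point of $T^4$, by equivariance. Since $V$ is induced from $V_1$, the map $f$ is the $V_1$-component of a $G$-equivariant map $F:X(8)\to V$. The fixed space of $T^4$ is $V_1^\perp$, so $F$ has the required properties for $T^4$ and its conjugates.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:values}

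Proposition~\ref{pro:lower} gives the lower bound. Let $N\neq8$, and let $V$ come from an admissible family. Propositions~\ref{pro:cusp}, \ref{pro:ell} and~\ref{pro:codim} show that $V$ satisfies (I) and has no exceptional elements. The latter also gives (T) at the elliptic points. So Proposition~\ref{pro:exist} gives an embedding. For $N=8$, condition (A2) forces weight at least $6$, and Proposition~\ref{pro:eight} applies. This proves the general formula.

(1) If $N$ is a prime power, then (A2) requires an even principal entry of level $N$. This entry alone is admissible.

(2) For $N=2p$, the word with entries $2_+$ and $(p+1)_+$ is admissible. Conversely, the word in (A2) for $p$ and the word in (A4) each have weight at least $p+1$. If they coincide, their weight is $2p+2$.

For $N=pp'$, the word with entries $(p+1)_-$ and $(p'+1)_-$ is admissible, of weight $\psi(N)$. By (A3), any admissible family has a spherical word with two odd entries. Its weight is at least $\psi(N)$, unless $p\equiv p'\equiv3\pmod4$ and both entries are marked. In that case its weight is $\psi(N)/2$, and (A2) requires further words of total weight at least $(p+1)+(p'+1)$. The two words with a single nontrivial entry $(p+1)_+$ or $(p'+1)_+$ complete the family. The total is then less than $\psi(N)$.

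(3) Let $a_q$ be the least dimension of an entry of level $q$, and let $a(N)=\prod_qa_q$. By the table, $a(N)$ has the stated order of magnitude, and $d(N)\geq a(N)$ by (A1). For the converse, fix a factor $q_0\geq3$. Choose entries of dimension $a_q$, and correct the sign at $q_0$ if necessary. This satisfies (A1) with weight at most $6a(N)$.

Add the following words, which are trivial at all factors not mentioned: an even principal entry of level $q$, for each factor $q\neq3,4$; odd principal entries of levels $q$ and $q_0$, for each factor $q\geq3$ other than $q_0$; and, if $2$ is a factor, $2_+$ together with an even entry of level $q_0$. The resulting family is admissible. Every entry of level $q$ has dimension at most $8a_q$, and at most two of the $a_q$ equal $1$. So each of the at most $2\omega(N)+1$ added words has weight $O(2^{-\omega(N)}a(N))$. Hence $d(N)=O(a(N))$. \qed

\appendix

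\section{The representations in Table~\ref{tab}}\label{app}

We prove Proposition~\ref{pro:table}. Let $q=p^j>1$ and $\zeta=e^{2\pi\mathrm i/q}$. We use the character table of $\Gamma_p$ for odd $p$ \cite[\S5.2]{FH}, and the following results of \cite{NW}, which are summarized in English in \cite[\S4]{Eh}.
\begin{itemize}
\item[(N1)] The irreducible representations of level $q$ have dimensions $n_q$, $\varphi(q)$, $\psi(q)$ if $p$ is odd and $j\geq2$. They have dimensions $1,2$ for $q=2$; $1,2,3$ for $q=4$; and $2,3,4,6$ for $q=8$. For $q=2^j\geq16$, the least dimension is $3q/16$, and all other dimensions are at least $3q/8$.
\item[(N2)] $I_q(\chi)$ is irreducible if $\chi$ is primitive and $\chi^2\neq1$.
\item[(N3)] Let $p\equiv3\pmod4$ and $R=(\Z/q)[\mathrm i]$. The group $\Gamma_q$ acts on functions on $R$ by
\[Tf(x)=\zeta^{x\bar x}f(x),\qquad Af(x)=\pm q^{-1}\sum_y\zeta^{-(x\bar y+\bar xy)}f(y).\]
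Let $\theta$ be a primitive character of the norm one group of $R$, with $\theta^2\neq1$. The functions with $f(ux)=\theta(u)f(x)$ for all $u$ of norm one form an irreducible representation of level $q$, dimension $\varphi(q)$ and sign $\theta(-1)$.
\end{itemize}

\subsection*{Eigenvalues of $T$}
For $\sigma$ irreducible of level $q$, let $E(\sigma)$ be the set of units $u$ such that $\zeta^u$ is an eigenvalue of $T$. It is nonempty, because the conjugates of $T^{q/p}$ generate $\ker(\Gamma_q\to\Gamma_{q/p})$. It is a union of square classes, as one sees by conjugating $T$ with diagonal matrices. Conjugating $\sigma$ by $\mathrm{diag}(u,1)\in\GL(2,\Z/q)$ translates $E(\sigma)$ and preserves every property recorded in the table. This allows us to prescribe the eigenvalue.

If $\sigma$ is self-dual and $-1$ is not a square, then $E(\sigma)$ contains two square classes. So the representations of dimension $n_q$ are not self-dual for $p\equiv3\pmod4$ and $j\geq2$. Neither are those of dimension $3q/16$ for $q=2^j\geq16$.

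\subsection*{The induced representations}
Let $I^{\mathrm{new}}$ be the sum of the constituents of $I_q(\chi)$ of level $q$. (For $\GL_2$, this decomposition by level goes back to Casselman \cite{Ca}.) Its dimension is $\psi(q)$ if $\chi$ is primitive, and $\psi(q)-\psi(q/p)$ otherwise.

The element $T^{q/p}$ acts trivially on the lines indexed by points congruent to $\infty$ modulo $p$, and $T$ permutes the other $q$ lines cyclically. So each primitive $q$-th root of unity occurs exactly once as an eigenvalue of $T$. Extend $I_q(\chi)$ to $\GL(2,\Z/q)$ by inducing the same function of the upper left entry. The diagonal matrices permute these eigenvalues transitively. Hence the constituents $\sigma$ of $I^{\mathrm{new}}$ are pairwise nonisomorphic and have equal dimensions. The sets $E(\sigma)$ are the cosets of a subgroup $E_\chi$ containing the squares.

The character $\Phi$ of the extension sends $h$ to the sum of $\chi(\lambda)$ over the eigenlines of $h$, where $\lambda$ is the eigenvalue. The matrix $\tr h-h$ has the same eigenlines, with eigenvalues $(\det h)/\lambda$. It is also conjugate to $h$. To see this, write $h=a+p^iY$ with $Y$ nonscalar modulo $p$, and note that $Y$ and $\tr Y-Y$ are cyclic with the same characteristic polynomial. Thus
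\[\Phi(h)=\chi(\det h)\overline{\Phi(h)}.\]
So $I_q(\chi)$ is self-dual, and $\sigma$ is self-dual if and only if $-1\in E_\chi$. If $\chi$ has order $2$, then the extension of $I^{\mathrm{new}}$ is irreducible and invariant under twisting by $\chi\circ\det$. It is therefore induced from the kernel of $\chi\circ\det$, and $E_\chi\subset\ker\chi$.

For the principal entries, take $\chi$ primitive with $\ker\chi\subset Z_q$, or trivial if $q=2$. Both signs are available for $q\geq5$. Outside $q\in\{2,3,4,5,8\}$, (N2) shows that all principal representations have dimension $\psi(q)$, so they are dominated by these entries.

\subsection*{Odd primes}
For $j=1$, the dimensions, signs, columns, self-duality and domination are read from the character table. Let $j\geq2$. For imprimitive $\chi$, the space $I^{\mathrm{new}}$ has dimension $2n_q$ and at most two constituents. By (N1) it has two, and they are self-dual exactly when $p\equiv1\pmod4$. They give the entries of dimension $n_q$, with either sign. For $p\equiv1\pmod4$ these entries dominate every representation which is not principal. For $p\equiv3\pmod4$, a representation of dimension $\varphi(q)$ is not spherical, and (N3) supplies both signs. So each representation is dominated by the entry with the same dimension and sign.

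\subsection*{The prime $2$}
The case $q=2$ is clear. Let $\chi$ be real, of conductor $2^k$, where $k\leq\min\{j,3\}$. We count the constituents of $I_q(\chi)$ by Mackey's formula. The points of $\PP^1(\Z/q)$ not congruent to $\infty$ form one $P_q$-orbit, which supports an intertwining operator. The other points are $[1:y]$, with $y=2^iu$, $u$ odd and $1\leq i\leq j$. The matrix $\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$ sends $y$ to $y/\epsilon$, where $\epsilon=a(a+by)$ runs over the units congruent to $1$ modulo $2^{\min(i,3)}$. Such an orbit supports an intertwining operator exactly when $\chi(\epsilon)=1$ for all these $\epsilon$ with $\epsilon\equiv1\pmod{2^{j-i}}$. Therefore
\[\dim\mathrm{End}\,I_q(\chi)=\sum_{0\leq i\leq j,\ \max(i,j-i)\geq k}\varphi\big(2^{\min(i,j-i,3)}\big).\]
Subtracting the value for $q/2$ (zero if $\chi$ is primitive) gives the number of constituents of $I^{\mathrm{new}}$. It is $1$ for trivial $\chi$ and $q=4,8$. It is $2$ for every other real $\chi$ with $4\leq q\leq16$. It is $4$ for $k=3$ and $q\geq32$.

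When there are two constituents and $\chi\neq1$, we have $E_\chi=\ker\chi$, so they are self-dual exactly when $\chi$ is even. Every imprimitive character modulo $q\leq16$, and every character modulo $q\leq8$, is real. So we obtain all remaining spherical entries, taking $k=3$ for the nonprincipal entries with $q\geq16$, and for $q\leq16$ they dominate all spherical representations. For $q\geq32$, the entries $(3q/16)_\pm^*$ dominate every representation which is not principal, by (N1).

It remains to treat the nonspherical representations for $q=4,8,16$. The characters of $\Gamma_q$ form a cyclic group of order $4$ whose generators are odd.
\begin{itemize}
\item For $q=4$, a generator is the entry $1_-^*$, which dominates the odd ones. The even ones are faithful representations of $S_4$, of dimension $3$, and are dominated by $3_+$.
\item For $q=16$, a representation of dimension $3$ and its twists give $3_\pm^*$. These dominate by (N1).
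\item For $q=8$, a representation of dimension $2$ has even determinant, so it can be twisted to have determinant $1$. It is then symplectic, and it is odd because $A$ is not scalar. This is $2_-$, and a further twist is $2_+^*$. For domination, we must exclude even self-dual representations of dimension at most $3$. Such a representation would be orthogonal. Its image would lie in $\{\pm1\}\times Q$, where $Q\subset\mathrm{SO}(3)$ is a finite group generated by two elements of orders dividing $2$ and $3$. No such group has an element of order $8$.
\end{itemize}

\subsection*{Indicators}
The unmarked entries of dimension $1$ are real, and the entry $2_-$ of level $8$ was treated above. Every other unmarked entry falls under one of four cases.

First, suppose that it is even and occurs in $I_q(\chi)$ with $\chi$ real. It is self-dual and has multiplicity one in a real representation, so it is orthogonal.

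Second, suppose that it equals $I_q(\chi)$. Realize it by functions on the primitive vectors of $(\Z/q)^2$ with $f(av)=\chi(a)^{-1}f(v)$. Then $\sum_{\det(v,v')=1}f(v)f'(v')$ is a nonzero invariant bilinear form. Exchanging $f$ and $f'$ multiplies it by $\chi(-1)$.

Third, suppose that $p\equiv1\pmod4$. We use an argument of Prasad \cite{Pr}. Let $b$ be the invariant bilinear form, and let $v$ be an eigenvector of $T$ for a simple eigenvalue $\zeta^u$. Let $s=\mathrm{diag}(a,a^{-1})$ with $a^2=-1$. Then $sv$ spans the $\zeta^{-u}$-eigenspace, so $0\neq b(v,sv)=b(sv,s^2v)$. Since $s^2=-1$, the symmetry of $b$ is given by the sign.

Fourth, suppose that it comes from (N3). Choose $\gamma\in R$ with $\gamma\bar\gamma=-1$, and put $Jf(x)=\overline{f(\gamma\bar x)}$. Direct substitution shows that the antilinear map $J$ commutes with $T$ and $A$ and preserves the $\theta$-part. Since $J^2f(x)=f(-x)$, the indicator is $\theta(-1)$. \qed

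\end{document}
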